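# Sharp bounds on the number of knots with a common cyclic branched cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed 3-manifold other than $S^3$ is a $p$-fold cyclic branched cover of a knot for at most three odd primes $p$. We also prove that a closed hyperbolic 3-manifold is a cyclic branched cover of at most nine knots. Both bounds are sharp. The best previous bounds were six and fifteen.

## 1. Introduction

Manifolds are connected and oriented. Group actions are smooth, faithful and orientation-preserving. We write $\Sigma_n(K)$ for the $n$-fold cyclic cover of $S^3$ branched along a knot $K$, where $n\ge2$. Its deck group is called a *hyperelliptic group*.

In how many ways can one manifold be written as $\Sigma_n(K)$? The best previous results are these.

* For fixed $n$, a hyperbolic manifold is $\Sigma_n(K)$ for at most two knots if $n\ge3$ (Zimmermann [Z1]; see also [Pa]), and for at most nine if $n=2$ (Reni [Re]). Kawauchi [Ka] showed that nine occurs.
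* Reni and Zimmermann [RZ] studied different degrees under extra hypotheses, such as solvability of the isometry group. Their construction gives hyperbolic manifolds covering three knots with degrees greater than 2.
* An *integral homology sphere* other than $S^3$ is of the form $\Sigma_p(K)$ for at most three odd primes $p$ (Boileau, Paoluzzi and Zimmermann [BPZ, Theorem 1]).
* Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann [BFMPZ] proved the general bounds. A closed manifold other than $S^3$ occurs for at most **six** odd primes. A hyperbolic manifold covers at most **fifteen** knots, in at most **nine** degrees.

The optimality of these bounds was left open in [BFMPZ]. For the bound six, the question is listed as open in Paoluzzi's 2026 survey [Pa, §6]. We determine the sharp bounds on the numbers of primes and knots.

**Theorem A.** *A closed 3-manifold other than $S^3$ is a $p$-fold cyclic branched cover of a knot for at most three odd primes $p$.*

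The Brieskorn sphere $\Sigma(3,5,7)$ attains this bound.

**Theorem B.** *Let $M$ be a closed hyperbolic 3-manifold. There are at most nine pairs $(K,n)$, with $K$ an unoriented knot up to isotopy, such that $\Sigma_n(K)\cong M$ as oriented manifolds. At most three of them have $n\ge3$. In particular, at most four degrees occur.*

Nine and three are attained, by [Ka] and [RZ]. Both theorems rest on the following.

**Theorem C.** *Let a finite group $G$ act on a closed 3-manifold $M\not\cong S^3$.*

1. *Let $C,D\le G$ be hyperelliptic, with orders divisible by odd primes $p,\ell$ respectively. Unless $\{p,\ell\}=\{3,5\}$, the group $C$ commutes with a conjugate of $D$.*
2. *$G$ has at most three conjugacy classes of hyperelliptic subgroups of order at least $3$.*
3. *$G$ has at most nine conjugacy classes of hyperelliptic subgroups.*

The exception in (1) occurs for $\mathrm A_5\subset SO(3)$ acting on the Poincaré sphere.

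**Method.** We use the key idea of Zimmermann's paper on unbranched covers [Z2]. One makes the covering groups commute, so that they descend to symmetries of $S^3$, where there is room for only two rotation axes. In the hyperbolic case of [Z2], commutativity comes from the cusp. For closed manifolds we show that the only obstruction is a composition factor $PSL_2(q)$.

The main new step, Theorem 3.1, removes this obstruction for $q\ge7$. We deform the resulting modular representation of the orbifold group. The deformation would produce a quotient of $H_1(M)$ on which the deck group acts trivially, and a branched cover of a knot has no such nonzero quotient.

We use the Smith conjecture, geometrization of 3-manifolds and of finite group actions [BLP, DL], and standard finite group theory [Gor]. The classification of finite simple groups enters in Lemmas 2.4 and 4.1.

## 2. Centralizers of hyperelliptic groups

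In §§2–5, $G$ is a finite group acting on a closed 3-manifold $M\not\cong S^3$. The fixed circle of a hyperelliptic group $C$ is its *axis* $A_C$. Most of Lemmas 2.1–2.3 appears in [RZ, BFMPZ]; we include proofs. We need three standard facts.

**(F1)** If $c$ generates a hyperelliptic group, then $c_*-1$ is surjective on $H_1(M;\mathbb Z)$. Indeed, $H_1(M)$ is a quotient of the Alexander module, on which $t-1$ is invertible.

**(F2)** If $n$ is a power of a prime $p$, then $\Sigma_n(K)$ is an $\mathbb F_p$-homology sphere [Go].

**(F3)** If a finite group acting on $M$ preserves a smooth circle, the elements preserving its orientation form an abelian subgroup. Every other element is an involution that inverts this subgroup [BFMPZ, §3].

For $C\le G$ hyperelliptic, let $N(C)$ be the stabilizer of $A_C$. Let $Z(C)$ be the abelian subgroup of $N(C)$ preserving the orientation of $A_C$.

**Lemma 2.1.** *The pointwise stabilizer of $A_C$ is $C$. Hence $Z(C)/C$ is cyclic, and distinct hyperelliptic subgroups have distinct axes and trivial intersection. If $1\ne C_0\le C$, then $N_G(C_0)=N(C)$. If moreover $|C_0|\ge3$, then $C_G(C_0)=Z(C)$.*

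*Proof.* The pointwise stabilizer is cyclic. If it were larger than $C$, a nontrivial periodic map of $M/C=S^3$ would fix the branch knot pointwise. By the Smith conjecture the knot would be trivial, so $M\cong S^3$. The rest follows from (F3) and $\operatorname{Fix}(C_0)=A_C$. ∎

**Lemma 2.2.** *Let $|C|\ge3$ and $Z=Z(C)$.*

*(a) $Z$ contains at most three hyperelliptic subgroups of order at least $3$. If it contains three, their orders are pairwise coprime and $Z$ is cyclic.*

*(b) If $D\ne C$ is such a subgroup and $g\in G$ exchanges $A_C$ and $A_D$, then $g^2\in Z$.*

*Proof.* (a) Let $D\ne C$ be such a subgroup. The groups $Z=C_G(C)$ and $Z(D)=C_G(D)$ are abelian and contain $CD$, so they are equal. The axis $A_D$ is $Z$-invariant. It is disjoint from $A_C$, since an element of $Z$ fixing a point of $A_C$ lies in $C$.

Thus $D$ embeds in the cyclic group $Z/C$ acting on $S^3$, and it fixes the circle $A_D/C$. Different groups $D$ give different circles. The action of $Z/C$ is conjugate into $SO(2)\times SO(2)$. So it has at most two rotation axes, and their pointwise stabilizers have coprime orders.

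Hence there are at most two groups $D$, and if there are two their orders are coprime. By symmetry all three orders are then pairwise coprime. Every Sylow subgroup of $Z$ then embeds in $Z/C$ or in $Z/D$, so $Z$ is cyclic.

(b) Both axes bound lifted Seifert surfaces, so they have a linking number in $M$. It equals the linking number of $A_C/C$ and $A_D/C$ in $S^3$. The latter is prime to $|C|$, because $A_D/C$ has connected preimage. In particular it is nonzero. If $g^2$ reversed $A_C$, then $g$ would change its sign, which is impossible. ∎

Call an odd prime *relevant* if it divides the order of a hyperelliptic subgroup of $G$. The *automizer* of a subgroup $P$ is $N_G(P)/C_G(P)$.

**Lemma 2.3.** *Let $p$ be an odd prime dividing $|C|$, and let $P$ be the Sylow $p$-subgroup of $Z=Z(C)$. Then $P$ is a Sylow subgroup of $G$, we have $C_G(P)=Z$, and $N_G(P)/Z$ is elementary abelian of order dividing $4$.*

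*Proof.* Since $P\cap C\ne1$, Lemma 2.1 gives $C_G(P)=Z$. So $N_G(P)$ permutes the hyperelliptic subgroups of $Z$ of order divisible by $p$. There are at most two of these. The stabilizer of $C$ is $N(C)$, which contains $Z$ with index at most 2.

Thus $|N_G(P)/Z|$ divides 4, and Lemma 2.2(b) excludes an element of order 4. Finally, $P$ is Sylow in its own normalizer, hence in $G$. ∎

For relevant $p$, let $Z_p$ be the centralizer of a Sylow $p$-subgroup. It is defined up to conjugacy, and it contains a conjugate of every hyperelliptic subgroup of order divisible by $p$.

Call an odd prime $p$ *thin* in a finite group if its Sylow $p$-subgroups are cyclic with automizer of order at most 2.

**Lemma 2.4.** *A relevant prime is thin in every nonabelian composition factor of $G$.*

*Proof.* Suppose a finite group $H$ has an abelian Sylow $p$-subgroup $P$. For $Q\le P$, the Frattini argument gives $N_H(Q)=C_H(Q)\,(N_H(Q)\cap N_H(P))$. For $J\trianglelefteq H$, it gives $N_{H/J}(PJ/J)=N_H(P)J/J$. So the Sylow automizer of any section of $H$ is a section of the Sylow automizer of $H$.

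Hence a composition factor $S$ of $G$ has an abelian Sylow $p$-subgroup $P_S$ whose automizer is an elementary abelian 2-group. Such a group acts diagonalizably on $\Omega_1(P_S)=\{x\in P_S:x^p=1\}$. On the other hand, in a nonabelian simple group with a nontrivial abelian Sylow subgroup $P_S$, the normalizer acts irreducibly on $\Omega_1(P_S)$ [FF, Proposition 2.5]. So $P_S$ is cyclic, and its automizer has order at most 2. ∎

The first paragraph of this proof also shows that thinness passes to sections.

## 3. An obstruction to $PSL_2(q)$

**Theorem 3.1.** *Let $r$ be a prime, $k=\overline{\mathbb F}_r$, and $q\ge7$ a power of $r$. Let $\bar\rho:G\to PGL_2(k)$ be a homomorphism whose image contains $PSL_2(q)$. If $c$ generates a hyperelliptic subgroup of $G$, then $\bar\rho(c)$ is unipotent (possibly trivial).*

Step 1 below adapts Thurston's dimension count [CS, Proposition 3.2.1] to a mixed-characteristic deformation ring in the sense of Mazur [Ma]. Versions of the count for orbifolds and for fields of positive characteristic appear in [Po] and [GT].

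*Proof.* Suppose instead that $\bar\rho(c)$ has distinct eigenvalues. Let $\Gamma$ be the orbifold fundamental group of $M/G$, and let $\pi=\pi_1(M)=\ker(\Gamma\to G)$. We regard $\bar\rho$ as a representation of $\Gamma$.

Let $\mathcal O$ be the ring of Witt vectors of $k$ with a primitive $2r$-th root of unity adjoined. It is a complete discrete valuation ring of characteristic 0 with residue field $k$.

### Step 1. There is a lift $\rho:\Gamma\to SL_2(R)/\{\pm1\}$, where $(R,\mathfrak m)$ is a complete Noetherian local domain with residue field $k$ and $\dim R\ge4$.

*The topology.* Let $\Delta$ be the union of the singular edges and circles of $M/G$ whose meridians have nontrivial image under $\bar\rho$. It is nonempty because $\bar\rho(c)\ne1$. It has no vertex of valence one, since the three meridians at a singular vertex have trivial product. After erasing bivalent vertices, $\Delta$ consists of $t$ circles and a trivalent graph with $e$ edges.

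Let $X$ be the exterior of $\Delta$ in the closed manifold underlying $M/G$. Then $\chi(X)=\chi(\Delta)=-e/3$, and $\bar\rho$ induces a representation of $\pi_1X$ with the same image.

Consider the boundary torus of $X$ around one of the $t$ circles. Let $\alpha,\beta$ be a meridian and a longitude, and let $\bar A\in SL_2(k)$ represent $\bar\rho(\alpha)$. We can choose $\gamma\in\pi_1X$, with image represented by $\bar F$, such that
$$\bar F^{-1}\bar A^{-1}\bar F-\bar A^{-1}\quad\text{is not a scalar matrix.}\tag{1}$$
Otherwise this difference would define a homomorphism from the perfect group $PSL_2(q)$ to $k$. It would vanish, and $\bar A$ would be scalar by Schur's lemma.

Drill out of $X$ an arc representing $\gamma$, with both ends on this torus. The torus becomes a surface of genus two. With suitable orientations we get a relation
$$[\alpha,\beta]=[\gamma,\delta],\tag{2}$$
where $\delta$ is a meridian of the arc and $[x,y]=xyx^{-1}y^{-1}$.

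Doing this for all $t$ circles gives a manifold $X'$ with $\chi(X')=-e/3-t$. It has nonempty boundary, so it is homotopy equivalent to a 2-complex. Hence $\pi_1X'$ has a presentation with $a$ generators and $b$ relators, where
$$a-b=1+e/3+t.$$

*The equations.* Put $\Lambda=\{\pm1\}$ if $r$ is odd and $\Lambda=\{1\}$ if $r=2$, so that $PGL_2(k)=SL_2(k)/\Lambda$. Choose matrices in $SL_2(k)$ representing the images of the generators. The completed local ring of $(SL_2)^a$ over $\mathcal O$ at this point is $\mathcal O[[x_1,\dots,x_{3a}]]$. It carries universal lifts of these matrices.

Each relator evaluates to an element of $\Lambda$ times a matrix congruent to $1$. Three equations force the latter matrix to equal $1$, since its determinant is 1. Impose these $3b$ equations.

Next, for each of the $e+t$ edges and circles of $\Delta$, take a meridian $\alpha$, with universal matrix $A$. For a circle, use the meridian in (2). The order $m\ge2$ of $\bar\rho(\alpha)$ is prime to $r$ or equal to $r$. So an eigenvalue of $\bar A$ lifts to a root of unity $\xi\in\mathcal O$ such that $\xi^2$ has order $m$. Impose
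$$\operatorname{tr}A=\xi+\xi^{-1}.\tag{3}$$
The polynomial $(x-\xi)(x-\xi^{-1})$ divides $x^m-\xi^m$ in $\mathcal O[x]$. By Cayley–Hamilton, (3) therefore implies $A^m=\xi^m=\pm1$.

By Krull's height theorem, the resulting quotient ring $R_1$ satisfies
$$\dim R_1\ge1+3a-3b-e-t=4+2t.$$

*Killing each $\delta$ costs two equations.* Over $R_1$, represent $\alpha,\beta,\gamma,\delta$ by $A,B,F,1+U$, where $U$ reduces to $0$. Let $I$ be the ideal generated by the entries of $U$. From $\det(1+U)=1$ we get $U_{22}\equiv-U_{11}\pmod{I^2}$. Relation (2) reads
$$BA^{-1}B^{-1}=\varepsilon A^{-1}F(1+U)F^{-1}(1+U)^{-1}$$
for some $\varepsilon\in\Lambda$. Put $\Theta=F^{-1}A^{-1}F-A^{-1}$. Taking traces gives
$$\operatorname{tr}A\equiv\varepsilon\big(\operatorname{tr}A+\operatorname{tr}(\Theta U)\big)\pmod{I^2}.$$
If $\varepsilon=-1$, then $r$ is odd and $\operatorname{tr}\bar A=0$. So $m=2$, and (3) gives $\operatorname{tr}A=0$. For either sign we conclude that $\operatorname{tr}(\Theta U)\in I^2$, that is,
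$$(\Theta_{11}-\Theta_{22})U_{11}+\Theta_{21}U_{12}+\Theta_{12}U_{21}\in I^2.$$
By (1), one of the three coefficients is a unit. By Nakayama's lemma, $I$ is generated by two elements.

Dividing $R_1$ by these $t$ ideals leaves a ring of dimension at least 4. Let $R$ be a quotient of it by a prime ideal, with $\dim R\ge4$. We obtain a representation $\pi_1X\to SL_2(R)/\{\pm1\}$. It defines a representation $\rho$ of $\Gamma$, because each $m$ divides the orbifold order of the corresponding singular edges.

### Step 2. $\rho(\pi)=1$.

Let $\Pi\subset SL_2(R)$ be the preimage of $\rho(\pi)$. Its elements are scalar modulo $\mathfrak m$. Since $R$ is a domain, it suffices to show that they are scalar. If they are not, Krull's intersection theorem gives a largest $j\ge1$ such that all of them are scalar modulo $\mathfrak m^j$.

Lift $c$ to $\tilde c\in\Gamma$. By Hensel's lemma, a matrix representing $\rho(\tilde c)$ is diagonalizable over $R$. Let $E$ be the projection onto its first eigenline.

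In an eigenbasis, the off-diagonal entries of all $W\in\Pi$ lie in $\mathfrak m^j$. So $W\mapsto W_{11}=\operatorname{tr}(EW)$ is multiplicative modulo $\mathfrak m^{j+1}$. It is also invariant under conjugation by $\rho(\tilde c)$. It therefore defines a $c$-invariant homomorphism
$$H_1(M)\to(R/\mathfrak m^{j+1})^\times/\{\pm1\}.$$
By (F1), this homomorphism is trivial. Thus
$$\operatorname{tr}(EW)\equiv\pm1\pmod{\mathfrak m^{j+1}}\qquad\text{for all }W\in\Pi.\tag{4}$$

Choose $W\in\Pi$ that is not scalar modulo $\mathfrak m^{j+1}$. By (4), after a change of sign, $W=1+Y$ with all entries of $Y$ in $\mathfrak m^j$. Applying a suitable $k$-linear form on $\mathfrak m^j/\mathfrak m^{j+1}$ to these entries gives a nonscalar matrix $Y_0\in M_2(k)$.

Apply (4) to the $\rho(\Gamma)$-conjugates of $W$. It shows that the function
$$f(h)=\operatorname{tr}(\bar E\,hY_0h^{-1}),\qquad h\in SL_2(q),$$
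takes at most two values.

Let $u(s)$ be the upper or lower elementary matrix with parameter $s$. Then $f(hu(s))$ is a polynomial in $s$ of degree at most 2. It takes at most two values on $\mathbb F_q$, and $q>4$, so it is constant. Elementary matrices generate $SL_2(q)$, so $f$ is a constant $f_0$.

Hence $Y_0-f_0\cdot 1$ is orthogonal, for the trace form, to the $k$-span $\mathcal V$ of the $SL_2(q)$-conjugates of $\bar E$. Conjugation by $u(s)$ is polynomial of degree at most 2 in $s$, so it preserves $\mathcal V$ for all $s\in k$. Thus $\mathcal V$ contains all idempotents of rank one, and these span $M_2(k)$. So $Y_0$ is scalar, a contradiction.

### Step 3. Conclusion.

By Step 2, $\rho(\Gamma)$ is finite. It has $PSL_2(q)$ as a section. In characteristic 0, a finite subgroup of $PGL_2$ is cyclic, dihedral, $\mathrm A_4$, $\mathrm S_4$ or $\mathrm A_5$. So the domain $R$ has characteristic $r$, and it is a $k$-algebra.

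The universal matrices and their reductions give two representations of the free group of rank $a$ in $SL_2(R)$. The first has finite image, so its traces are algebraic over $k$ and hence lie in $k$. The two representations therefore have the same character. The second is absolutely irreducible, so they are conjugate over an algebraic closure of the fraction field of $R$.

Since $\dim PGL_2=3$, the $k$-algebra $R'\subset R$ generated by the entries of the universal matrices has transcendence degree at most 3. By construction, $R$ is a quotient of the completion of $R'$ at $R'\cap\mathfrak m$. So $\dim R\le3$, contradicting Step 1. ∎

## 4. Making the covering groups commute

The next lemma is read off from the classification. A related list appears in [CGH].

**Lemma 4.1.** *Let $S$ be a finite nonabelian simple group, and let $p$ be a thin prime dividing $|S|$. Then one of the following holds:*

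1. *$S\cong PSL_2(q)$;*
2. *$S\cong PSL_3(q)$ and $p\mid q+1$;*
3. *$S\cong PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$, and $p\mid q-1$;*
4. *$S\cong J_1$ and $p\in\{3,5\}$, or $S\cong J_3$ and $p=5$.*

*If $S$ is not of type (1) and $p,\ell$ are two thin prime divisors of $|S|$, then $S$ has a cyclic Hall $\{p,\ell\}$-subgroup.*

*Proof.* In $\mathrm A_n$ with $n\ge7$, the Sylow 3-subgroups are not cyclic, and a $p$-cycle with $p\ge5$ generates a subgroup with automizer of order at least 3. The groups $\mathrm A_5$ and $\mathrm A_6$ are of type (1). For the sporadic groups and the Tits group, [ATLAS] gives only the cases in (4).

Otherwise $S$ is $\mathbf X^F$ modulo its centre, where $\mathbf X$ is a simply connected simple algebraic group in characteristic $r$. For the standard subgroups used below, see [GLS]. The Sylow $r$-subgroups are cyclic only for $PSL_2(r)$, so we may assume $p\ne r$.

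Let $x\in\mathbf X^F$ be a $p$-element whose image in $S$ has order $p$. Conjugate $x$ into a maximally split torus and apply $F$, $F^2$ or $F^3$. This shows that $x$ is $\mathbf X$-conjugate to $x^a$, with $a$ as follows.

| type | untwisted | ${}^2A_n,\ {}^2E_6$ | ${}^2D_n$ | ${}^3D_4$ | ${}^2B_2,\ {}^2G_2,\ {}^2F_4$ |
|---|---|---|---|---|---|
| $a$ | $q$ | $-q$ | $q^2$ | $q^3$ | $q$ |

Centralizers of semisimple elements in $\mathbf X$ are connected. By the Lang–Steinberg theorem, $x$ and $x^a$ are therefore conjugate in $\mathbf X^F$. Thinness gives $a\equiv\pm1\pmod p$.

For the untwisted types and for ${}^2A_n$ and ${}^2E_6$, we get $p\mid q^2-1$. Apart from $PSL_2$, $PSL_3$ and $PSU_3$, these groups contain a central product of two groups of type $A_1(q)$, so their Sylow $p$-subgroups are not cyclic. The Sylow $p$-subgroups are also noncyclic in $PSL_3(q)$ when $p\mid q-1$, and in $PSU_3(q)$ when $p\mid q+1$.

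For ${}^2D_n(q)$ with $n\ge4$, for ${}^3D_4(q)$, and for ${}^2F_4(q)$, the prime $p$ divides the order of a section $PSL_4(q)$, $G_2(q)'$ or $Sp_4(q)$ respectively. By the preceding paragraph it is not thin there.

For ${}^2B_2(q)$, the order $q^2(q^2+1)(q-1)$ forces $p\mid q-1$. In ${}^2G_2(q)$, an odd prime dividing $q+1$ has Sylow automizer of order 6, so again $p\mid q-1$.

For the last assertion, the order formulas show that a cyclic subgroup of order $q+1$ in case (2), or $q-1$ in case (3), contains a Hall $\{p,\ell\}$-subgroup. In $J_1$, use an element of order 15. ∎

**Proposition 4.2.** *If $p\ge5$ is relevant, then $G$ has no composition factor $PSL_2(q)$ with $q\ge7$ and order divisible by $p$.*

*Proof.* Suppose $S=PSL_2(q)$ is such a factor, with $q=r^f$. Let $C=\langle c\rangle$, $Z$ and $P$ be as in Lemma 2.3. We have $p\ne r$. Otherwise Lemma 2.4 would force $q=p$, and the Sylow automizer would have order $(p-1)/2\ge3$.

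Take a chief factor of $G$ that is a product of copies of $S$. The group $Z$ centralizes a Sylow $p$-subgroup of this product, so it normalizes each copy. Replace $G$ by the stabilizer of one copy. We obtain
$$\theta:G\to\operatorname{Aut}(S)=P\Gamma L_2(q)$$
with image containing $S$. We will show that $\theta(c)$ is a nontrivial semisimple element of $PGL_2(q)$. This contradicts Theorem 3.1 applied to $\theta^{-1}(PGL_2(q))$.

*First, $\theta(c)\ne1$.* Otherwise $Q=P\cap\ker\theta$ meets $C$ nontrivially. Then $C_G(Q)=Z$, so $N_G(Q)\le N_G(P)$. The Frattini argument gives $\theta(G)=\theta(N_G(P))$, which is solvable, a contradiction.

Let $\mathbb T$ be the centralizer of $\theta(P)\cap S$ in $PGL_2(q)$. It is a cyclic torus of order $q\pm1$ with Sylow $p$-subgroup $\mathbb T_p=\theta(P)\cap S$. The group $\theta(Z)$ normalizes $\mathbb T$ and centralizes $\mathbb T_p$. An element $y\in\theta(Z)$ acts on $\mathbb T$ by $x\mapsto x^{\pm r^i}$, where $i$ represents its class in $P\Gamma L_2(q)/PGL_2(q)=\mathbb Z/f$.

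*Second, $\theta(P)=\mathbb T_p$.* Otherwise some $y\in\theta(P)$ has $i=f/p$. Put $q_0=r^{f/p}$. Since $y$ centralizes $\mathbb T_p$, the order of $\mathbb T_p$ divides $q_0^2-1$. But then the $p$-part of $q^2-1=q_0^{2p}-1$ exceeds $|\mathbb T_p|$, which is false.

*Third, $\theta(Z)\le\mathbb T$.* We now have $\mathbb T\cap S\le N_{\theta(G)}(\theta(P))=\theta(N_G(P))$. By Lemma 2.3, the subgroup $\mathbb T^4$ of fourth powers lies in the abelian group $\theta(Z)$.

Suppose $y\in\theta(Z)$ has $i\ne0$. Replacing $y$ by its inverse if necessary, assume $0<i\le f/2$. Since $y$ centralizes $\mathbb T^4$,
$$(q-1)/4\le|\mathbb T^4|\le r^i+1\le\sqrt q+1.$$
Thus $q\in\{8,9,16,25\}$. Each value is impossible:

* For $q=8$ or $16$, we have $|\mathbb T^4|\ge q-1>\sqrt q+1$.
* For $q=9$, we have $p=5$ and $|\mathbb T^4|=5>4$.
* For $q=25$, we have $p=13$ and $|\mathbb T^4|=13>6$.

So $\theta(Z)\le PGL_2(q)$. Hence $\theta(Z)\le\mathbb T$, and $\theta(c)$ is semisimple. ∎

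**Lemma 4.3** (P. Hall [Ha]). *Let $\sigma$ be a set of primes. If every composition factor of a finite group $H$ has a nilpotent Hall $\sigma$-subgroup, then $H$ has a Hall $\sigma$-subgroup.*

*Proof.* Let $J$ be a minimal normal subgroup. By induction we may assume that $H/J$ is a $\sigma$-group. The group $J$ has a nilpotent Hall $\sigma$-subgroup $U$, and by Wielandt's theorem all its Hall $\sigma$-subgroups are conjugate. So $H=JN_H(U)$. By Schur–Zassenhaus, $N_J(U)/U$ has a complement in $N_H(U)/U$. The preimage of this complement is the required subgroup. ∎

**Theorem 4.4.** *Let $p,\ell$ be relevant primes. Then $Z_p$ and $Z_\ell$ are conjugate, unless $\{p,\ell\}=\{3,5\}$ and $\mathrm A_5$ is a composition factor of $G$.*

*Proof.* Assume that $p\ne\ell$ and that the exception does not hold. By Lemmas 2.4 and 4.1 and Proposition 4.2, every composition factor of order divisible by $p\ell$ has a cyclic Hall $\{p,\ell\}$-subgroup. In the other factors, a Sylow subgroup is a Hall $\{p,\ell\}$-subgroup.

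So $G$ has a Hall subgroup $PL$, where $P$ and $L$ are Sylow subgroups for $p$ and $\ell$. It has odd order, so by Lemma 2.3 the automizers of $P$ and $L$ in it are trivial. By Burnside's transfer theorem, $PL=P\times L$. The groups $C_G(P)$ and $C_G(L)$ are abelian and both contain $PL$, so they are equal. ∎

This proves Theorem C(1).

**Corollary 4.5.** *$G$ has at most three classes of hyperelliptic subgroups whose order is not a power of $2$. If there are three, they have representatives in a single group $Z_p$.*

*Proof.* If all the groups $Z_p$ are conjugate, apply Lemma 2.2. Otherwise, by Theorem 4.4, the relevant primes are exactly 3 and 5, and $G$ has a chief factor $L/J\cong\mathrm A_5^s$. We show that for each $p\in\{3,5\}$ only one class has order divisible by $p$.

Suppose there are two, with representatives $C,C'\le Z_p=C_G(P)$. Then $P$ is not cyclic. No element exchanges $C$ and $C'$, so $N_G(P)=N(C)$, which acts on $P$ by $\pm1$.

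Suppose $Q=P\cap J\ne1$. No element of $C_G(Q)$ inverts $P$, so $C_G(Q)$ has a normal $p$-complement by Burnside's theorem. By the Frattini argument, its image in $G/J$ is normal. This image contains a Sylow $p$-subgroup, so it contains the minimal normal subgroup $L/J$. But $\mathrm A_5$ has no normal $p$-complement. Hence $Q=1$.

The group $LP$ has no normal $p$-complement, so one of its elements inverts $P$. As $LP/L$ is abelian, $P\le L$. Thus $P$ maps isomorphically onto a Sylow subgroup of $\mathrm A_5^s$, and $s\ge2$. Its automizer then has order at least $2^s\ge4$, a contradiction. ∎

## 5. Orders that are powers of two

If no hyperelliptic subgroup of $G$ has 2-power order, Theorem C is proved. So in this section assume that one does. By (F2), $M$ is an $\mathbb F_2$-homology sphere. By Smith theory, an involution either acts freely or fixes exactly one circle. In the second case we call it a *half-turn*.

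Let $T$ be a Sylow 2-subgroup of $G$. By Dotzel and Hamrick [DH], $T$ has an orthogonal action on $S^3$ in which every subgroup has a fixed set of the same dimension as in $M$. So we regard
$$T\subset SO(4)=(S^3\times S^3)/\pm(1,1).$$
Let $\tilde T\subset S^3\times S^3$ be the preimage of $T$, and let $Q,Q'$ be its two projections. Each is cyclic or generalized quaternion, so each has at most three classes of elements of order 4. Half-turns are represented by pairs $(x,y)$ with $x$ and $y$ of order 4.

The only possible free involution of $T$ is $z=-1\in SO(4)$. Consequently:

**(F4)** If $z\in T$, then elements of $T$ that are conjugate in $G$ are conjugate in $C_G(z)$.

Indeed, suppose $u^g=v$. Then $z$ and $z^g$ both centralize $v$. After multiplying $g$ by an element of $C_G(v)$, they lie in a common 2-subgroup. Both are free involutions, so they are equal.

### 5.1. The bound nine

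The following lemma refines Reni's count [Re].

**Lemma 5.1.** *Either $G$ has at most six classes of half-turns, or it has exactly nine and maps onto $(\mathbb Z/2)^4$.*

*Proof.* Put $Q_0=\{x:(x,1)\in\tilde T\}$ and $Q_0'=\{y:(1,y)\in\tilde T\}$. Then $Q/Q_0\cong Q'/Q_0'$. For fixed $x\in Q$, the elements $y$ with $(x,y)\in\tilde T$ form a coset of $Q_0'$.

*Case 1: $Q_0'$ is cyclic.* The elements of order 4 in any coset form at most two $Q_0'$-classes. This is clear if $|Q_0'|\le2$. Otherwise, a coset containing such an element either lies in the circle subgroup containing $Q_0'$, which has only two elements of order 4, or consists of elements inverting $Q_0'$, which form two classes. So $T$ has at most $3\cdot2=6$ classes of half-turns. The same holds if $Q_0$ is cyclic.

In the remaining cases $Q_0$ and $Q_0'$ are noncyclic normal subgroups, so they have index at most 2.

*Case 2: the index is 2.* Represent the three classes of elements of order 4 in $Q$ by $x_1,x_2,x_3$. Here $x_1\in Q_0$ lies in the cyclic subgroup of index two, $x_2\in Q_0$, and $x_3\notin Q_0$. The centralizers of $x_1$ and $x_3$ map onto $Q/Q_0$, so in these two cases $y$ is counted up to $Q'$-conjugacy. The numbers of classes of pairs $(x_i,y)$ are thus at most $2$, $3$ and $1$. The total is at most 6.

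*Case 3: $\tilde T=Q\times Q'$.* The $T$-classes of half-turns form a $3\times3$ array, with rows indexed by the class of $x$ and columns by the class of $y$. The square roots of $z$ in $T$ are the *left* elements $(x,1)$ and the *right* elements $(1,y)$, with $x,y$ of order 4. Those commuting with the half-turn $(x,y)$ are $(\pm x,1)$ and $(1,\pm y)$.

We claim that no left element is $G$-conjugate to a right element. By Alperin's fusion theorem, it suffices to consider conjugation in $N_G(U)$, where $z\in U\le T$ and $N_T(U)$ is Sylow in $N_G(U)$. This normalizer fixes $z$. Two distinct cyclic groups generated by square roots of $z$ commute exactly when they lie on opposite sides. So $N_G(U)$ permutes the sides. The kernel of this permutation action has index at most 2 and contains $N_T(U)$, so it is all of $N_G(U)$. This proves the claim.

Now we use a standard consequence of Sylow's theorem. Each $G$-class meeting $T$ contains an element $w\in T$ such that every other member $w'\in T$ is carried to $w$ by a conjugation taking $C_T(w')$ into $C_T(w)$.

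If two $T$-classes of left elements fuse in $G$, such a conjugation carries all three classes of one row into another row. Then $G$ has at most six classes of half-turns. The same holds for right elements and columns.

Suppose there is no such fusion. Apply the same fact to half-turns $w,w'$. The left and right elements in their centralizers show that they lie in the same row and the same column. So $G$ has exactly nine classes of half-turns.

In this situation consider the transfer $G\to T/\Phi(T)\cong(\mathbb Z/2)^4$. Let $h\in T$ be a half-turn. Its orbits of length two on $G/T$ contribute trivially to its transfer. Its fixed cosets are odd in number, and each contributes a $T$-conjugate of $h$. So $h\mapsto h\Phi(T)$.

The three classes of elements of order 4 have three distinct images in $Q/\Phi(Q)\cong(\mathbb Z/2)^2$, and likewise for $Q'$. Hence the half-turns generate $T/\Phi(T)$, and the transfer is onto. ∎

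*Proof of Theorem C(3).* By Lemma 2.1, a hyperelliptic group of even order is determined by its involution, which is a half-turn. If there are at most six classes of half-turns, Corollary 4.5 bounds the total by $6+3$.

Otherwise there are nine, and it suffices to exclude a hyperelliptic group $C$ of odd order. Take $P$ and $Z$ as in Lemma 2.3. Since $P$ lies in the kernel of $G\to(\mathbb Z/2)^4$, the Frattini argument shows that $N_G(P)$ maps onto $(\mathbb Z/2)^4$. But $C$ maps trivially, $Z/C$ is cyclic, and $|N_G(P)/Z|\le4$. So the image has order at most 8, a contradiction. ∎

### 5.2. The bound three

**Lemma 5.2.** *If $H\le G$ has no normal $2$-complement, then some element of $H$ induces an automorphism of order $3$ on a subgroup $U\le H$ isomorphic to $(\mathbb Z/2)^2$ or $Q_8$. In particular, $3$ divides $|H|$.*

*Proof.* By Frobenius' theorem, some $g\in H$ of odd order normalizes, but does not centralize, a 2-subgroup $U\le H$. Choose $U$ minimal, and conjugate so that $U\le T$. By [Gor, Theorem 5.3.7], $U$ is elementary abelian or special. Moreover, $g$ acts irreducibly on $U/\Phi(U)$ and trivially on $\Phi(U)$.

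If $\Phi(U)$ contained a half-turn, then $U\langle g\rangle$ would preserve its fixed circle. By (F3), $g$ would lie in a normal subgroup of odd order of $U\langle g\rangle$, and so would centralize $U$. Hence $\Phi(U)\le\{\pm1\}$.

An elementary abelian 2-subgroup of $SO(4)$ has rank at most 3. In rank 3 it contains the unique free involution $z$, which $g$ would fix. The extraspecial 2-subgroups of $SO(4)$ are $D_8$, $Q_8$ and $Q_8\circ Q_8$. The first has no nontrivial automorphism of odd order. In the last, an automorphism of odd order preserves each of the two quaternion subgroups, contrary to irreducibility. This leaves $(\mathbb Z/2)^2$ and $Q_8$. ∎

Let $\kappa$ be the number of classes of hyperelliptic subgroups of 2-power order at least 4.

**Lemma 5.3.** *We have $\kappa\le2$. If $\kappa=2$, then $G$ has a normal $2$-complement.*

*Proof.* An element of $T$ of order 4 with a fixed point is represented by $(x,y)$ with $x,y$ of order 8. The elements of order 8 in $Q$ lie in a single circle subgroup, and likewise for $Q'$. So all such elements of $T$ lie in one maximal torus $\mathbf T$ of $SO(4)$, normalized by $T$. This torus contains only two half-turns, $h$ and $zh$. Thus $\kappa\le2$.

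Suppose $\kappa=2$. Then $h$ and $zh$ are not conjugate in $G$, and both are squares in $T\cap\mathbf T$. So $z=v^2$ for some $v\in T\cap\mathbf T$. Also $T$ centralizes $h$, so $T\subset S(O(2)\times O(2))$. Every element of $T\setminus\mathbf T$ is therefore an involution inverting $\mathbf T$. In particular, $T$ contains no $Q_8$.

If $G$ has no normal 2-complement, Lemma 5.2 gives a four-group $U\le T$ whose involutions are all conjugate. Then $z\notin U$. So $U$ contains some $s\notin\mathbf T$ and one of $h,zh$, say $h$. By (F4), $zh$ is conjugate to $zs=vsv^{-1}$, hence to $s$, hence to $h$. This is a contradiction. ∎

*Proof of Theorem C(2).* We first note:

**(F5)** If $p$ is relevant and a Sylow $p$-subgroup $P$ is normalized by a Sylow 2-subgroup, then every hyperelliptic $D$ of 2-power order at least 4 is conjugate into $C_G(P)$.

To see this, conjugate $D$ into $N_G(P)$. Its involution is a square, so it centralizes $P$ by Lemma 2.3. Hence $P\le N(D)$. As $|P|$ is odd, $P\le Z(D)=C_G(D)$.

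Suppose $\kappa=2$. By Lemma 5.3 and the Frattini argument, (F5) applies to any relevant prime $p$. Then $Z_p$ would contain three hyperelliptic subgroups of order at least 3, two of them of even order. This contradicts Lemma 2.2. So no prime is relevant, and there are just two classes.

By Corollary 4.5, it remains to exclude the case where $\kappa=1$ and one group $Z=Z_p$ contains three hyperelliptic subgroups whose orders are not powers of 2. These orders are pairwise coprime, so we may take $p\ge7$. The group $Z$ is cyclic. By Lemma 2.1, every nontrivial $p$-subgroup of $G$ then has cyclic or dihedral normalizer.

We claim that no nonabelian composition factor $S$ has order divisible by $p$. We go through Lemma 4.1, whose case (4) cannot occur since $p\ge7$.

* $PSL_2(q)$ is excluded by Proposition 4.2.
* For $S=PSL_3(q)$ we have $q\ge13$, and for $S=PSU_3(q)$ we have $q\ge8$. A Sylow $p$-subgroup, and an element inverting it, lie in the image of $GL_2(q)$ or $GU_2(q)$. The centre of this image has order at least $(q\mp1)/3\ge3$. So the Sylow normalizer in $S$ is not a section of a dihedral group, a contradiction.
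* In ${}^2B_2(q)$, an element of order $p$ acts nontrivially on a 2-subgroup. In ${}^2G_2(q)\supset PSL_2(8)$, an element of order 7 does. By the Frattini argument, a $p$-element or a 7-element of $G$ then acts nontrivially on a 2-subgroup of $G$. This contradicts Lemma 5.2.

This proves the claim. By Lemma 4.3, $G$ has a Hall $\{2,p\}$-subgroup, and by Lemma 5.2 its Sylow $p$-subgroup is normal. Now (F5) puts a fourth hyperelliptic subgroup of order at least 3 into $Z$, contradicting Lemma 2.2. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem B.* By geometrization and Mostow rigidity, each hyperelliptic group on $M$ is conjugate, by an orientation-preserving diffeomorphism, into the finite group $\operatorname{Isom}^+(M)$. Conjugate subgroups give the same pair $(K,n)$. Apply Theorem C. ∎

*Proof of Theorem A.* Fix distinct odd primes $p_1,\dots,p_4$. Say that a closed manifold has property $(*)$ if it admits a hyperelliptic group $\langle\psi_i\rangle$ of order $p_i$ for each $i$.

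We show that a manifold $M$ with $(*)$ is an integral homology sphere. Then [BPZ, Theorem 1], quoted in the introduction, gives $M\cong S^3$. The filling of JSJ pieces in Step 3 follows an idea of [BPZ].

**Step 1: prime summands inherit $(*)$.** If $K$ has prime factors $K_j$, then $\Sigma_p(K)$ is the connected sum of the $\Sigma_p(K_j)$. These are prime and different from $S^3$, by the equivariant sphere theorem and the Smith conjecture (see [Pa, §3]). Uniqueness of the prime decomposition gives the assertion.

**Step 2: a prime Seifert manifold with $(*)$ is an integral homology sphere.** Suppose $K$ is prime, $p\ge5$, and $\Sigma_p(K)$ is Seifert fibred. By the orbifold theorem, $K$ is a torus knot $T(a,b)$ (see [Pa, §4.1]). Its Alexander module is cyclic, so
$$H_1(\Sigma_p(K))=\mathbb Z[\zeta_p]/(\Delta_K(\zeta_p)),\qquad \Delta_K(t)=\frac{(t^{ab}-1)(t-1)}{(t^a-1)(t^b-1)}.$$
This group is $0$ if $p\nmid ab$, and it is $(\mathbb Z/b)^{p-1}$ if, say, $p\mid a$. A nonzero $H_1$ would therefore determine $p$. But at least three of the $p_i$ are at least 5.

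By Step 1 and (F2), we may now assume that $M$ is an irreducible rational homology sphere. It is not hyperbolic, by Theorem B. By Step 2 and geometrization, we may assume that its JSJ decomposition is nontrivial. The dual graph is a tree.

After conjugation, each $\psi_i$ preserves the decomposition [MS]. The $\psi_i$ have odd order, so they fix the centre of the tree pointwise. Let $\mathcal T_0$ be the nonempty subtree fixed by all of them.

**Step 3: filling a fixed piece.** Let $V$ be a piece in $\mathcal T_0$. Each component $W$ of $M\setminus\operatorname{int}V$ is bounded by one torus. This torus carries a unique slope $\lambda_W$ that is rationally null-homologous in $W$. Let $\hat V$ be the Dehn filling of $V$ along these slopes. We claim that $\hat V$ has $(*)$.

Put $\psi=\psi_i$ and $p=p_i$. The map $\psi$ permutes the slopes $\lambda_W$. If it preserves a boundary torus, it acts trivially on the homology of that torus, because it has odd order and preserves a slope. So it acts there as a free translation. Hence $\psi|_V$ extends to a map $\hat\psi$ of order $p$ on $\hat V$.

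By (F2) and Mayer–Vietoris, $H_1(\partial W;\mathbb Z_{(p)})\to H_1(W;\mathbb Z_{(p)})$ is onto, with kernel spanned by $\lambda_W$. So replacing $W$ by its filling solid torus does not change the first homology with these coefficients. Thus $\hat V$ is an $\mathbb F_p$-homology sphere.

The quotient $\hat V/\hat\psi$ is obtained from $M/\psi=S^3$ by replacing each image $\bar W$ by a solid torus whose meridian is the slope null-homologous in $\bar W$. Either $\bar W$ is a solid torus, or its complement is. In both cases the replacement gives $S^3$ again. Making the replacements one at a time, we get $\hat V/\hat\psi\cong S^3$.

So $\hat\psi$ is not free, and by Smith theory its fixed set is one circle. It therefore generates a hyperelliptic group. This proves the claim.

**Step 4: $\hat V$ is an integral homology sphere.** If $V$ is Seifert fibred, every prime summand of $\hat V$ is Seifert fibred [He], and Steps 1 and 2 apply.

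If $V$ is hyperbolic, each $\psi_i|_V$ is conjugate to an isometry by a diffeomorphism homotopic to the identity. These isometries generate a finite group that permutes the slopes $\lambda_W$. Its action therefore extends to $\hat V$. By Step 3 it contains hyperelliptic subgroups of four different odd prime orders. By Corollary 4.5, $\hat V\cong S^3$.

**Step 5: reassembling $M$.** Call a compact 3-manifold $W$ with torus boundary a *homology solid torus* if $H_1(W;\mathbb Z)\cong\mathbb Z$ and $H_1(\partial W)\to H_1(W)$ is onto. Replacing such a $W$ by a solid torus with meridian $\lambda_W$ does not change the first homology of a manifold containing it.

Root the tree at a piece $V_0$ in $\mathcal T_0$. For $V\ne V_0$, let $W_V$ be the union of $V$ and its descendants. We show, working towards the root, that $W_V$ is a homology solid torus whenever the parent of $V$ lies in $\mathcal T_0$.

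If $V\notin\mathcal T_0$, some $\psi_i$ moves $V$ and fixes its parent. The translates of $W_V$ under $\langle\psi_i\rangle$ are then disjoint. So $W_V$ embeds in $M/\psi_i=S^3$, and it is a homology solid torus.

If $V\in\mathcal T_0$, the branches at its children are homology solid tori by induction. Replacing them by solid tori turns $W_V$ into a knot exterior in the integral homology sphere $\hat V$. So $W_V$ is a homology solid torus.

The same replacement at the root gives $H_1(M;\mathbb Z)\cong H_1(\hat V_0;\mathbb Z)=0$. ∎

## References

[ATLAS] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BFMPZ] M. Boileau, C. Franchi, M. Mecchia, L. Paoluzzi, B. Zimmermann, Finite group actions on 3-manifolds and cyclic branched covers of knots, *J. Topol.* 11 (2018); arXiv:1506.01895.

[BLP] M. Boileau, B. Leeb, J. Porti, Geometrization of 3-dimensional orbifolds, *Ann. of Math.* 162 (2005), 195–290.

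[BPZ] M. Boileau, L. Paoluzzi, B. Zimmermann, A characterisation of $S^3$ among homology spheres, *Geom. Topol. Monogr.* 14 (2008), 83–103.

[CGH] T. Chinburg, R. Guralnick, D. Harbater, Global Oort groups, arXiv:1512.09112.

[CS] M. Culler, P. Shalen, Varieties of group representations and splittings of 3-manifolds, *Ann. of Math.* 117 (1983), 109–146.

[DH] R. Dotzel, G. Hamrick, $p$-group actions on homology spheres, *Invent. Math.* 62 (1981), 437–442.

[DL] J. Dinkelbach, B. Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, *Geom. Topol.* 13 (2009).

[FF] R. Flores, R. Foote, Strongly closed subgroups of finite groups, *Adv. Math.* 222 (2009); numbering as in arXiv:0809.3372.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[Go] C. Gordon, Some aspects of classical knot theory, *Lecture Notes in Math.* 685, 1–60.

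[Gor] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[GT] G. Garden, S. Tillmann, An invitation to Culler–Shalen theory in arbitrary characteristic, arXiv:2411.06859.

[Ha] P. Hall, Theorems like Sylow's, *Proc. London Math. Soc.* 6 (1956), 286–304.

[He] W. Heil, Elementary surgery on Seifert fiber spaces, *Yokohama Math. J.* 22 (1974), 135–139.

[Ka] A. Kawauchi, Topological imitations and Reni–Mecchia–Zimmermann's conjecture, *Kyungpook Math. J.* 46 (2006), 1–9.

[Ma] B. Mazur, Deforming Galois representations, in *Galois Groups over $\mathbb Q$*, Springer, 1989.

[MS] W. Meeks, P. Scott, Finite group actions on 3-manifolds, *Invent. Math.* 86 (1986), 287–346.

[Pa] L. Paoluzzi, Characterising knots by their branched coverings, arXiv:2601.02148.

[Po] J. Porti, Dimension of representation and character varieties for two and three-orbifolds, arXiv:2009.03124.

[Re] M. Reni, On $\pi$-hyperbolic knots with the same 2-fold branched coverings, *Math. Ann.* 316 (2000), 681–697.

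[RZ] M. Reni, B. Zimmermann, Hyperbolic 3-manifolds as cyclic branched coverings, *Comment. Math. Helv.* 76 (2001), 300–313.

[Z1] B. Zimmermann, On hyperbolic knots with homeomorphic cyclic branched coverings, *Math. Ann.* 311 (1998), 665–673.

[Z2] B. Zimmermann, On the determination of knots by their cyclic unbranched coverings, arXiv:math/0703268.
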